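\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\LPrF}{\mathit{LPrF}}
\newcommand{\LPF}{\mathit{LPF}}
\newcommand{\LPal}{\mathit{LPal}_\alpha}
\newcommand{\LRep}{\mathit{LRep}_\alpha}
\newcommand{\Left}{\mathit{Left}}
\newcommand{\Right}{\mathit{Right}}
\newcommand{\Cut}{\mathit{Cut}}
\newcommand{\link}{\mathit{link}}
\newcommand{\find}{\mathit{find}}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Longest Gapped Repeats and Palindromes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word contains a gapped repeat if it has a factor $uvu$, and a gapped palindrome if it has a factor $u^Rvu$. Dumitran, Gawrychowski and Manea showed how to find the longest such right arm $u$ at every position, under three kinds of restriction on the gap $v$. We give a short proof of all six of their bounds. The main step is a charging argument: the sum of $1/\lcp$ over all pairs of positions at distance at most $\beta\cdot\lcp$ is $\bigo(\beta n)$. It covers repeats and palindromes together, and needs neither runs nor a separate treatment of periodic arms. The same proof lowers the time for repeats with a lower and upper bounded gap from $\bigo(n\log n)$ to $\bigo(n)$, which answers a question of these authors.
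\end{abstract}

\section{Introduction}

Gapped repeats and palindromes model repeated segments and hairpins in genetic sequences, and many algorithms search for them (see, e.g., \cite{Brodal,KK09,KPPK}). In a factor $uvu$ or $u^Rvu$ of a word $w$, the two outer parts are the \emph{arms} and $v$ is the \emph{gap}. We say that the repeat or palindrome is \emph{at position $i$} if its right arm starts at position $i$ of $w$.

Extending the longest previous factor tables of \cite{LPF}, Dumitran, Gawrychowski and Manea \cite{DGM} asked for the longest arm at every position when the gap is restricted. Their main result solves the three problems below, each for palindromes and for repeats. We prove this result in full. Throughout, $n=|w|$, and a table entry is $0$ when no repeat or palindrome qualifies.

In the first problem, the gap is bounded on both sides.

\begin{problem}\label{p1}
The input is $w$ and integers $0\le g<G\le n$. For each position $i$, compute
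\begin{itemize}
\item[a.] $\LPrF_{g,G}[i]$, the largest $|u|$ in a palindrome $u^Rvu$ at $i$ with $g\le |v|<G$;
\item[b.] $\LPF_{g,G}[i]$, the largest $|u|$ in a repeat $uvu$ at $i$ with $g\le |v|<G$.
\end{itemize}
\end{problem}

In \cite{DGM}, part (a) takes $\bigo(n)$ time and part (b) takes $\bigo(n\log n)$ time, and it is left open whether the second bound can be improved. We solve both parts in $\bigo(n)$ time. To our knowledge, this bound for (b) is new.

In the second problem, each position has its own lower bound on the gap.

\begin{problem}\label{p2}
The input is $w$ and integers $g(1),\ldots,g(n)$ between $1$ and $n$. For each position $i$, compute
\begin{itemize}
\item[a.] $\LPrF_{g}[i]$, the largest $|u|$ in a palindrome $u^Rvu$ at $i$ with $|v|\ge g(i)$;
\item[b.] $\LPF_{g}[i]$, the largest $|u|$ in a repeat $uvu$ at $i$ with $|v|\ge g(i)$.
\end{itemize}
\end{problem}

Both parts are solved in $\bigo(n)$ time in \cite{DGM}, by two different arguments. Here each entry is a single ancestor query in a trie.

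In the third problem, the allowed gap grows with the arm. A repeat or palindrome is \emph{$\alpha$-gapped} if $|uv|\le\alpha|u|$. For a nonempty arm this forces $\alpha\ge1$.

\begin{problem}\label{p3}
The input is $w$ and a number $1\le\alpha\le n$. For each position $i$, compute
\begin{itemize}
\item[a.] $\LPal[i]$, the largest $|u|$ in an $\alpha$-gapped palindrome $u^Rvu$ at $i$;
\item[b.] $\LRep[i]$, the largest $|u|$ in an $\alpha$-gapped repeat $uvu$ at $i$.
\end{itemize}
\end{problem}

This is the hardest of the three. The $\bigo(\alpha n)$ solution in \cite{DGM} relies on the work of Gawrychowski, I, Inenaga, K\"oppl and Manea \cite{GIIKM}, who bound the number of maximal $\alpha$-gapped repeats and palindromes by $\bigo(\alpha n)$ and list them in that time. For repeats, the bound was also proved by Crochemore, Kolpakov and Kucherov \cite{CKK}. Listing algorithms for constant alphabets appear in \cite{CKK,Tanimura}, and the constants were improved in \cite{IK}.

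The counting proofs in \cite{CKK,GIIKM,IK} classify arms by their periodicity. They use the theorem on the sum of exponents of runs for the periodic classes, and a packing argument for the rest. The algorithms in \cite{DGM,GIIKM} distinguish several ranges of arm lengths, search for basic factors using predecessor structures and bit-sets, and treat occurrences inside runs separately.

We obtain $\bigo(\alpha n)$ time without any of this. Lemma~\ref{sum} does the counting by charging a pair of positions to the one at which the smallest period changes. Lemma~\ref{list} does the listing by one sampling procedure for all arm lengths. Both lemmas are proved once and serve repeats, palindromes and Problem~\ref{p1}(b). The only outside results we use are radix sort, suffix arrays with their usual companion structures, and the union-find structure of Gabow and Tarjan. All of these are also used in \cite{DGM}.

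Several ingredients come from earlier work. Cutting sliding windows at block boundaries, turning maximal repeats into weighted intervals, and the core of Lemma~\ref{envelope} are from \cite{DGM}; a similar window method was recently used for matching statistics \cite{ALP}. Off-line weighted ancestors by union-find are due to Kociumaka et al.\ \cite{seeds}. Our samples are difference covers \cite{Maekawa,BK}, which have been applied to common substrings \cite{SV} and to repetitions \cite{Kosolobov,EGG}. A related sampling, with spacing $\log n$, occurs in \cite{DGM}. Jumping over stretches of useless occurrences goes back to Brodal et al.\ \cite{Brodal}, and counting repeats through weights on points is used in \cite{CKK,IK}. What we add is the inequality of Lemma~\ref{sum}, its combination with difference covers at all scales, and the reduction in Theorem~\ref{t1b}.

\section{Preliminaries}

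As in \cite{DGM}, we work on a unit-cost RAM with logarithmic word size, and the letters of $w$ belong to $\{1,\ldots,n\}$. Numerical parameters fit in $\bigo(1)$ memory words. All algorithms are deterministic.

We write $w[i..j]$ for the factor from position $i$ to position $j$, and $w^R$ for the reversal of $w$. Intervals such as $[b,e)$ consist of integers. An integer $p\ge1$ is a \emph{period} of a word $y$ if $y[j]=y[j+p]$ whenever both positions exist. The maximum of an empty set is $0$.

We use three standard facts.
\begin{itemize}
\item[(F1)] Radix sort orders $N$ tuples, each made of $\bigo(1)$ integers of absolute value $n^{\bigo(1)}$, in $\bigo(n+N)$ time.
\item[(F2)] A word of length $\bigo(n)$ with letters in $\bigo(n)$ can be preprocessed in $\bigo(n)$ time so that the lexicographic rank of a suffix, and the length of the longest common prefix of two suffixes, are returned in constant time. The compacted trie of any $k$ suffixes, given in sorted order, can then be built in $\bigo(k)$ time \cite{KSB,Kasai,BF}.
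\item[(F3)] Let a rooted tree with $N$ nodes be given, with each node initially in a set of its own. The operation $\link(\nu)$ merges the set of $\nu$ with that of its parent, and $\find(\nu)$ returns the highest node in the set of $\nu$. Any $k$ operations take $\bigo(N+k)$ time \cite{GT}.
\end{itemize}

We look for left arms in a second word $x$ of length $n$, namely $x=w$ for repeats and $x=w^R$ for palindromes. A \emph{pair} $(a,i)$ consists of a position $a$ of $x$ and a position $i$ of $w$. We write $\lcp(a,i)$ for the length of the longest common prefix of $x[a..n]$ and $w[i..n]$. We apply (F2) to $T=x\#w\$$ and to $T^R$, where $\#$ and $\$$ are new letters, and we regard the positions of $x$ and of $w$ as $2n$ distinct positions of $T$.

\begin{remark}\label{dictionary}
Let $1\le\ell\le\lcp(a,i)$. If $x=w$, this gives a repeat at $i$ whose left arm starts at $a$, with arm length $\ell$ and
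\[ |v|=i-a-\ell .\]
If $x=w^R$, it gives a palindrome at $i$ whose left arm ends at position $n+1-a$ of $w$, with arm length $\ell$ and
\[ |v|=a+i-n-2 .\]
In both cases the only further requirement is that this number be nonnegative. Every repeat or palindrome with nonempty arms arises in this way.
\end{remark}

The first two lemmas are routine applications of (F3).

\begin{lemma}\label{envelope}
Suppose we are given $k$ functions of the form $i\mapsto\min\{c,e-i\}$ with $c,e\in[1,n+1]$, each defined on its own subinterval of $[1,n]$. Their pointwise maximum can be computed in $\bigo(n+k)$ time.
\end{lemma}
\begin{proof}
First let the functions be constant, and process them by decreasing value. Apply (F3) to the path $1,\ldots,n+1$ in which $j+1$ is the parent of $j$. To process an interval $[b,b']$, repeat the following while $j=\find(b)$ is at most $b'$: give $j$ the current value and call $\link(j)$. Since $\find(b)$ is always the first position from $b$ on that has no value, every position receives its maximum and is linked at most once.

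In general, split each interval at $e-c$ into a part where the function is $c$ and a part where it is $e-i$. Run the procedure on the first parts with values $c$. Run it on the second parts with values $e$, and subtract $i$ wherever a value was assigned. Return the larger result at each position.
\end{proof}

For an interval $A$ of positions of $x$, a position $i$ of $w$, and an integer $t$ with $|t|=\bigo(n)$, define the queries
\begin{align*}
\Left(A,i,t)&=\max\{\lcp(a,i)\mid a\in A,\ a<t\},\\
\Right(A,i,t)&=\max\{\lcp(a,i)\mid a\in A,\ a\ge t\},\\
\Cut(A,i,t)&=\max\{\min\{\lcp(a,i),\,t-a\}\mid a\in A,\ a<t\}.
\end{align*}
An interval that leaves $[1,n]$ is understood to be intersected with it.

\begin{lemma}\label{queries}
Given intervals of total length $\bigo(n)$, and $\bigo(n)$ queries on these intervals, we can answer all the queries in $\bigo(n)$ time.
\end{lemma}
\begin{proof}
For each interval $A$, build the compacted trie of the suffixes of $T$ that start in $A$ or at a position $i$ queried with $A$. One radix sort by interval and rank orders the suffixes of all the tries, so this takes $\bigo(n)$ time. For a node $\nu$, let $D(\nu)$ be its string depth, with depth $0$ at the root. Let $f(\nu)$ and $l(\nu)$ be the first and the last position of $A$ in its subtree, or $+\infty$ and $-\infty$ if there is none. These values are computed bottom-up.

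The number $\lcp(a,i)$ is the string depth of the lowest common ancestor of the leaves $a$ and $i$. Call $\nu$ \emph{bad} for a query of type $\Left$, $\Right$ or $\Cut$ if, respectively,
\[ f(\nu)>t-1,\qquad -l(\nu)>-t,\qquad f(\nu)+D(\nu)>t .\]
The three left-hand sides never decrease along a downward path, and the leaf $i$ is bad. Let $\mu$ be its highest bad ancestor, possibly the leaf itself. If $\mu$ is the root, the answer is $0$. Otherwise let $\mu'$ be the parent of $\mu$. The answer to $\Left$ or $\Right$ is $D(\mu')$. The answer to $\Cut$ is the maximum of $\min\{D(\nu),t-f(\nu)\}$ over the ancestors $\nu$ of the leaf. This minimum equals $D(\nu)$ above $\mu$ and $t-f(\nu)$ from $\mu$ down, so the answer is $\max\{D(\mu'),t-f(\mu)\}$.

To find $\mu$, join the tries under a new root that is never bad, and treat each type of query separately. Sort the nodes by the left-hand side of the inequality, and process the queries by decreasing right-hand side. The set of bad nodes then only grows. Whenever a node becomes bad, link all its children. At each query, $\find$ applied to its leaf returns $\mu$. By (F3), the total time is $\bigo(n)$.
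\end{proof}

We now come to the main step. Fix a map $\varphi(i)=\kappa+i$ or $\varphi(i)=\kappa-i$, where $\kappa$ is an integer with $|\kappa|=\bigo(n)$. For $\beta\ge1$, call a pair $(a,i)$ \emph{$\beta$-close} if
\[ \lcp(a,i)\ge1\qquad\text{and}\qquad |a-\varphi(i)|\le\beta\cdot\lcp(a,i). \]

\begin{lemma}\label{sum}
The sum of $1/\lcp(a,i)$ over all $\beta$-close pairs is at most $50\beta n$.
\end{lemma}
\begin{proof}
In this proof $L$ ranges over $1,2,4,8,\ldots$. For a position $z$ of $x$ or of $w$, let $p_L(z)$ be the smallest period of the factor of length $L$ of that word starting at $z$, or $\infty$ if the word ends too soon. This value never decreases as $L$ grows. Say that $z$ \emph{breaks at $L$} if $p_L(z)<p_{2L}(z)$.

Take a $\beta$-close pair, and let $L\le\lcp(a,i)<2L$. Then $p_L(a)=p_L(i)\le L$. At least one of $a$ and $i$ breaks at $L$. Otherwise the two factors of length $2L$ would exist, have a common period of at most $L$, and agree on their first $L$ letters, so they would be equal. Charge $1/L$, which is at least $1/\lcp(a,i)$, to a member of the pair that breaks at $L$.

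Fix $z$ and $L$. The partners of $z$ in the pairs charged in this way are occurrences of one word of length $L$, whose smallest period is $p_L(z)$. Hence they are at least $p_L(z)$ apart. By closeness they lie in a range of width $4\beta L$. So there are at most $4\beta L/p_L(z)+1\le5\beta L/p_L(z)$ of them, and together they charge at most $5\beta/p_L(z)$ to $z$.

Next we claim that $p_{2L}(z)>L/2$ whenever $z$ breaks at $L$. This is the usual argument behind the periodicity lemma \cite{FW}. Suppose that $p=p_L(z)$ and $p'=p_{2L}(z)$ satisfy $p<p'\le L/2$, and let $y$ be the factor of length $2L$ at $z$. Given $j\le2L-p$, choose $j'\in[1,p']$ with $j'\equiv j\pmod{p'}$. Since $j'+p\le L$, we have
\[ y[j]=y[j']=y[j'+p]=y[j+p]. \]
So $y$ has period $p<p'$, a contradiction.

Thus, if $z$ breaks at $L_1<L_2<\cdots$, then $p_{L_{r+1}}(z)\ge p_{2L_r}(z)>L_r/2$. The total charge to $z$ is therefore at most
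\[ \sum_r\frac{5\beta}{p_{L_r}(z)}\le5\beta\Bigl(1+\sum_r\frac2{L_r}\Bigr)\le25\beta .\]
There are $2n$ positions $z$.
\end{proof}

A \emph{maximal match} is a triple $(d,b,e)$ such that $[b,e)$ is a maximal nonempty interval of positions $i$ with $x[i-d]=w[i]$. The pairs $(i-d,i)$ with $i\in[b,e)$ are said to \emph{lie on} the match, and they satisfy $\lcp(i-d,i)=e-i$. A pair with positive $\lcp$ lies on exactly one maximal match, which we find in constant time by one query on $T$ and one on $T^R$.

\begin{lemma}\label{list}
For an integer $\beta\in[1,n]$, we can compute in $\bigo(\beta n)$ time a list of $\bigo(\beta n)$ maximal matches such that every $\beta$-close pair lies on one of them.
\end{lemma}
\begin{proof}
In this proof $L$ ranges over the powers $1,4,16,\ldots$ of four that are at most $n$. Sample the following positions of $x$ and of $w$, respectively:
\[ P_L=\{p\in[1,n]\mid p\bmod\sqrt L=0\},\qquad Q_L=\{q\in[1,n]\mid q\bmod L<\sqrt L\}. \]
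We have $|P_L|+|Q_L|\le3n/\sqrt L$, so there are at most $6n$ samples over all $L$. They have the following property.
\begin{itemize}
\item[$(*)$] For any $a$ and $i$, the integers $r$ with $(a+r)\bmod\sqrt L=0$ and $(i+r)\bmod L<\sqrt L$ form exactly one residue class modulo $L$.
\end{itemize}
Indeed, the second condition selects $\sqrt L$ consecutive residues modulo $L$, and exactly one of them satisfies the first.

Put $\gamma=8(\beta+2)$. A \emph{witness} is a triple $(L,p,q)$ with $p\in P_L$, $q\in Q_L$,
\[ L\le\lcp(p,q)<2L\qquad\text{and}\qquad|p-\varphi(q)|\le\gamma L .\]
We output the maximal match of $(p,q)$ for every witness, allowing duplicates.

\emph{Every $\beta$-close pair is covered.} Let $(a,i)$ be such a pair, with $\ell=\lcp(a,i)$. Take the largest $L$ with $2L-1\le\ell$, so that $\ell<8L$. The interval $(\ell-2L,\ell-L]$ consists of $L$ nonnegative integers. By $(*)$, it contains an $r$ for which $p=a+r\in P_L$ and $q=i+r\in Q_L$. The pair $(p,q)$ lies on the same maximal match as $(a,i)$. It satisfies $\lcp(p,q)=\ell-r\in[L,2L)$ and $|p-\varphi(q)|\le\beta\ell+2r\le\gamma L$. So $(L,p,q)$ is a witness.

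\emph{There are $\bigo(\beta n)$ witnesses.} Assign to a witness the pairs $(p+r,q+r)$ with $0\le r<L/2$. Each of them satisfies
\[ L/2<\lcp(p+r,q+r)<2L\qquad\text{and}\qquad|p+r-\varphi(q+r)|\le(\gamma+1)L .\]
These pairs are therefore $2(\gamma+1)$-close, and their values $1/\lcp$ add up to at least $1/4$. No pair is assigned twice: its $\lcp$ determines the power of four $L$, and then $(*)$ determines $r$. By Lemma~\ref{sum}, there are at most $4\cdot50\cdot2(\gamma+1)n$ witnesses.

\emph{The witnesses can be listed in $\bigo(\beta n)$ time.} For each $L$, sort the suffixes of $T$ that start in $P_L$ or $Q_L$. Cut this list into \emph{groups} wherever two neighbours have a common prefix shorter than $L$. Then $p$ and $q$ are in the same group exactly when $\lcp(p,q)\ge L$. Sort each group again, using the key $p$ for $p\in P_L$ and the key $\varphi(q)-\gamma L$ for $q\in Q_L$, with members of $Q_L$ first in case of a tie. One pass now gives each $q$ the first $p$ of its group with $p\ge\varphi(q)-\gamma L$. Finally, cut the increasing list of the $p$'s of each group into \emph{stretches} wherever two neighbours have a common prefix shorter than $2L$. Each of the two sorts is a single radix sort for all $L$ and all groups together, so this preparation takes $\bigo(n)$ time.

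For each $L$ and $q\in Q_L$, scan the $p$'s of its group from that first one, as long as $p\le\varphi(q)+\gamma L$. If $\lcp(p,q)<2L$, report a witness and advance by one. Otherwise jump to the start of the next stretch. A jump skips only positions that share their first $2L$ letters with $p$, hence with $q$, so no witness is lost. It lands on a position that does not share these letters, so it is followed by a report or by the end of the scan. Each scan thus takes constant time plus constant time per witness.
\end{proof}

\section{Lower and upper bounded gap}

In this section $\delta=G-g$.

\begin{theorem}\label{t1a}
There is an $\bigo(n)$-time algorithm for Problem~\ref{p1}(a).
\end{theorem}
\begin{proof}
Take $x=w^R$. By Remark~\ref{dictionary}, we need the maximum of $\lcp(a,i)$ over $a\in[s,s+\delta)$, where $s=n+2-i+g$. Let $m$ be the least multiple of $\delta$ with $m\ge s$. Then
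\[ \LPrF_{g,G}[i]=\max\bigl\{\Right([m-\delta,m),i,s),\ \Left([m,m+\delta),i,s+\delta)\bigr\}. \]
The distinct intervals in these queries are disjoint, so Lemma~\ref{queries} applies.
\end{proof}

For repeats, the window constrains the end of the left arm, while our queries constrain its start. The arms that the queries miss turn out to give close pairs.

\begin{theorem}\label{t1b}
There is an $\bigo(n)$-time algorithm for Problem~\ref{p1}(b).
\end{theorem}
\begin{proof}
Take $x=w$. For a position $i$, put $s=i-G$ and $t=i-g$. Call $(a,\ell)$ \emph{valid} if $1\le\ell\le\lcp(a,i)$ and $s<a+\ell\le t$. By Remark~\ref{dictionary}, we need the largest $\ell$ of a valid $(a,\ell)$. Let $h=\lceil\delta/2\rceil$, and let $m$ be the least multiple of $h$ with $m\ge s$. Since $m\le s+h-1$ and $2h-1\le\delta$, we have
\[ m-h<s\le m\qquad\text{and}\qquad m+h\le t\le m+\delta .\]
Every valid $(a,\ell)$ falls under one of three cases.
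\begin{enumerate}
\item $a\ge m$. Here $a+\ell>s$ is automatic, so the largest valid length is $\Cut([m,m+\delta),i,t)$.
\item $s\le a<m$ and $\ell\le h$. Here both bounds on $a+\ell$ are automatic, so the largest valid length is $\min\{h,\Right([m-h,m),i,s)\}$.
\item $a<s$, or else $s\le a<m$ and $\ell>h$. In the first situation $s-a<\ell$ by validity, and in the second $a-s<h<\ell$. So $(a,i)$ is $1$-close for $\varphi(i)=i-G$.
\end{enumerate}
Each position belongs to at most three of the intervals used in the first two cases. Hence Lemma~\ref{queries} handles these cases for all $i$ in $\bigo(n)$ time.

For the third case, apply Lemma~\ref{list} with $\beta=1$. Let $(d,b,e)$ be a listed match and let $i\in[b,e)$. Then $(i-d,\ell)$ is valid exactly when $\ell\ge1$ and $d-G<\ell\le\min\{d-g,e-i\}$. Accordingly, for each listed match with $d>g$, form the function
\[ i\mapsto\min\{d-g,\,e-i\}\qquad\text{on the interval}\qquad\{i\in[b,e)\mid e-i>d-G\}. \]
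Every value of these functions is a valid length, and every length from the third case is at most one of the values at $i$. Lemma~\ref{envelope} gives their maximum in $\bigo(n)$ time. The largest of the three results is $\LPF_{g,G}[i]$.
\end{proof}

\section{Lower bounded gap}

Here one interval suffices.

\begin{theorem}\label{t2}
There are $\bigo(n)$-time algorithms for Problems~\ref{p2}(a) and~\ref{p2}(b).
\end{theorem}
\begin{proof}
By Remark~\ref{dictionary},
\begin{align*}
\LPrF_g[i]&=\Right([1,n],\,i,\,n+2-i+g(i))&&\text{for }x=w^R,\\
\LPF_g[i]&=\Cut([1,n],\,i,\,i-g(i))&&\text{for }x=w.
\end{align*}
Apply Lemma~\ref{queries}.
\end{proof}

\section{$\alpha$-gapped repeats and palindromes}

Both tables are read off the list of Lemma~\ref{list}, taken with $\beta=\lceil\alpha\rceil$.

\begin{theorem}\label{t3a}
There is an $\bigo(\alpha n)$-time algorithm for Problem~\ref{p3}(a).
\end{theorem}
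\begin{proof}
Take $x=w^R$ and $\varphi(i)=n+2-i$. By Remark~\ref{dictionary}, the gap defined by a pair $(a,i)$ has length $a-\varphi(i)$, whatever the arm length. So the pair gives an $\alpha$-gapped palindrome exactly when $\lcp(a,i)\ge1$ and
\[ 0\le a-\varphi(i)\le(\alpha-1)\lcp(a,i), \]
and the longest arm is then $\lcp(a,i)$. Such a pair is $\beta$-close, so it lies on a listed match. Hence $\LPal$ is the pointwise maximum, over the listed matches $(d,b,e)$, of the functions
\[ i\mapsto e-i\qquad\text{on}\qquad\{i\in[b,e)\mid 0\le2i-d-n-2\le(\alpha-1)(e-i)\}. \]
Each domain is defined by linear inequalities, so it is an interval computable in constant time. Apply Lemma~\ref{envelope} with $c=n$.
\end{proof}

\begin{theorem}\label{t3b}
There is an $\bigo(\alpha n)$-time algorithm for Problem~\ref{p3}(b).
\end{theorem}
\begin{proof}
Take $x=w$ and $\varphi(i)=i$. By Remark~\ref{dictionary}, a pair $(i-d,i)$ gives an $\alpha$-gapped repeat with arm length $\ell\ge1$ exactly when $\ell\le\lcp(i-d,i)$ and $\ell\le d\le\alpha\ell$. Since $\alpha\ge1$, such an $\ell$ exists exactly when $1\le d\le\alpha\cdot\lcp(i-d,i)$, and the largest one is $\min\{d,\lcp(i-d,i)\}$. Such a pair is $\beta$-close. Hence $\LRep$ is the pointwise maximum, over the listed matches $(d,b,e)$ with $d\ge1$, of the functions
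\[ i\mapsto\min\{d,\,e-i\}\qquad\text{on the interval}\qquad\{i\in[b,e)\mid d\le\alpha(e-i)\}. \]
Apply Lemma~\ref{envelope}.
\end{proof}

Theorems~\ref{t1a}--\ref{t3b} give all six tables. The remaining theorems of \cite{DGM} concern a single longest repeat or palindrome, and they follow at once.

\begin{corollary}
A repeat or palindrome with the longest arm in $w$ can be found in $\bigo(n)$ time under the restrictions of Problem~\ref{p1} or~\ref{p2}, and in $\bigo(\alpha n)$ time under that of Problem~\ref{p3}.
\end{corollary}
\begin{proof}
Take a largest entry of the table, say at position $i$. To locate the left arm, test each of the $n$ values of $a$ in constant time, using Remark~\ref{dictionary}.
\end{proof}

\begin{remark}
An $\alpha$-gapped repeat whose arms cannot both be extended to the left, or both to the right, is a maximal match whose first pair is $\lceil\alpha\rceil$-close for $\varphi(i)=i$. So Lemma~\ref{list} also reproves the $\bigo(\alpha n)$ bounds of \cite{CKK,GIIKM} for counting and listing maximal $\alpha$-gapped repeats. Its constant is much larger than those of \cite{GIIKM,IK}.
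\end{remark}

\section{Future work}

Theorem~\ref{t1b} settles the first question raised in \cite{DGM}. Their second question is whether the longest $\alpha$-gapped repeats and palindromes can be found faster than by listing all the maximal ones. We do not answer it, since we also work from a list of maximal matches. A word can have $\Omega(\alpha n)$ maximal $\alpha$-gapped repeats \cite{CKK}, so a faster algorithm for Problem~\ref{p3} would have to avoid most of them.

\end{document}
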